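\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A Short Proof of the Type 1 Error Bound for\\ Pattern Adapted Multiscale Scan Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pattern adapted multiscale scan statistic searches $n$ noisy tensors for a common pattern from a finite dictionary, at unknown locations and scales.
Sharpnack (2018) bounded its type 1 error by a specially tuned generic chaining.
We give a short, self-contained proof that replaces this construction by Kolmogorov's moment inequality, applied to an exponential of the noise field.
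The same step recovers his bound for standardized suprema.
The published type 1 error bound omits a centering term and is false for large $n$.
We prove it for every $n$ with the centering restored.
We also prove it as printed when $n$ is at most a constant multiple of $\log(|\mathcal F|/\delta)$, where $\mathcal F$ is the dictionary and $\delta$ the level, and we show that this range cannot be enlarged in general.
\end{abstract}

\section{Introduction}

A detection procedure must decide whether noisy data contain any signal.
When the signal is a pattern of unknown position and size, the usual procedure correlates the data with every translate and dilate of the pattern and reports the largest value (see \cite{glaz}).
Small windows are far more numerous than large ones, so each scale needs its own standardization.
The difficulty in analyzing the resulting statistic is that a maximum over about $N$ windows must be located at $\sqrt{2\log N}$, with the exact constant, at every scale.

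D\"umbgen and Spokoiny \cite{ds} introduced a scale correction in one dimension and proved, by chaining, that the corrected statistic is almost surely finite.
Their theorem was extended to subexponential increments in \cite{dw} and to multidimensional scans in \cite{datta}.
As stated, these results give no rate of decay for the tail.
Limiting distributions were obtained for rectangles in \cite{sac}, and for patterns satisfying an average H\"older condition in \cite{pwm}.

Sharpnack \cite{sharpnack} proposed learning the pattern from a finite dictionary by summing corrected scans over many tensors.
His type 1 error bound, \cite[Theorem 5]{sharpnack}, needs an exponential tail for each scan.
He derived that tail from a generic chaining bound, \cite[Theorem 2]{sharpnack}.
Its proof uses partitions of size $a^{a^k}$ with $a$ tending to one, a starting depth found by solving a transcendental inequality, and several estimates of doubly exponential series.

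\subsection{Contributions}

We show that none of this tuning is needed.
Kolmogorov's inequality bounds $\E\sup|G|^p$ by a quantity that is \emph{linear} in the covering constant and in the moments of $G$, and so loses only a constant factor.
If $G^p=\exp(\theta Z_+^2/2)$, where $Z$ is the noise field, that factor does not affect the leading term of $\sup Z$.
Section \ref{sec:sup} carries this out.
In Section \ref{sec:main} we use a single value of $\theta$ for all scales, and the type 1 error bound follows from Markov's inequality.
Section \ref{sec:net} supplies the one geometric estimate, which covers both smoothness conditions of \cite{sharpnack} at once.
The proof of the error bound uses no result from \cite{sharpnack} and no external maximal or concentration inequality.

The statement of \cite[Theorem 5]{sharpnack} needs two corrections, and we show by example that both are forced.
First, the summands have positive mean, so the printed inequality fails for large $n$.
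Second, under the total variation condition with $d\ge2$, the minimal domain size $L_0$ must also depend on the patterns through more than their total variation; their supremum norm suffices.
Theorem \ref{thm:main} is the corrected statement, with the original hypotheses and threshold function.

Several ingredients are classical.
Lemma \ref{lem:kol} is Kolmogorov's inequality in the entropy form due to Pisier \cite{pisier} (see also \cite[Chapter 11]{lt}); its proof, which we include, is the plain dyadic chain.
Imposing a moment condition on a root of an exponential field is a device of Ibragimov and Has'minskii \cite{ih}, who used it for likelihood ratios.
For Gaussian fields, tail bounds of the strength of Theorem \ref{thm:sup} are known from \cite{as,talagrand}.
The division into dyadic scale blocks follows \cite{sharpnack}.
Our contribution is the short route from these ingredients to the error bound, together with the corrections.

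\section{Method and Model}
\label{sec:model}

\subsection{Continuous scan statistic}

We use the notation of \cite{sharpnack}.
The dictionary $\mathcal F$ is a finite set of functions in $C^1(\Omega)$, $\Omega=[-1,1]^d$, each with $\|f\|_2=1$ and extended by zero.
Independent fields $X^1,\dots,X^n$ are observed on $\Omega_L=[-L,L]^d$.
Operations on vectors are coordinatewise, and
\[
h_\bullet=\prod_j h_j,\qquad f_h=h_\bullet^{-1/2}f(\cdot/h),\qquad v_h=\sqrt{2\log(L^d/h_\bullet)}.
\]
The locations and scales range over $\mathcal D=\{(t,h):1\le h_j<L,\ |t_j|\le L-h_j\}$.
The scan statistic and its pattern adapted version are
\[
s(X^i;f)=\sup_{(t,h)\in\mathcal D}v_h\big((f_h\star{\rm d}X^i)(t)-v_h\big),
\qquad
S_n=\max_{f\in\mathcal F}\frac1{\sqrt n}\sum_{i=1}^n s(X^i;f).
\]
Suprema of random fields are essential suprema, which agree with ordinary suprema for continuous versions.

\begin{definition}
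A zero mean field $\{Z(\iota)\}_{\iota\in\mathcal I}$ with canonical distance $d_Z$ is standard subGaussian if, for some $u_0$, all $u>u_0$ and all $\iota,\iota'$,
\begin{equation}
\label{eq:sg}
\PP\{Z(\iota)>u\}\le e^{-u^2/2},\qquad
\PP\{|Z(\iota)-Z(\iota')|>u\,d_Z(\iota,\iota')\}\le2e^{-u^2/2}.
\end{equation}
\end{definition}

We measure increments in units of $d_Z$.
The display in \cite[Definition 1]{sharpnack} is normalized differently, but \eqref{eq:sg} is the form used in the proofs there.
Under the null hypothesis $H_0$, each field $Z(t,h)=(f_h\star{\rm d}X^i)(t)$ is standard subGaussian on $\mathcal D$, with unit variance and canonical distance
\[
\nu_f((t,h),(t',h'))=\|f_h(t-\cdot)-f_{h'}(t'-\cdot)\|_2 .
\]
Gaussian white noise is the main example.

\subsection{Smoothness of the patterns}

In \cite{sharpnack} the patterns satisfy a total variation condition or the average H\"older condition of \cite{pwm}, in which $0<\gamma_2\le1$:
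\begin{align}
&\int_\Omega\|\nabla f\|_2\le\gamma_1,\tag{TVC}\label{eq:tvc}\\
&\int_{\Omega_L}|f(t-z)-f(t'-z)|^2\,{\rm d}z\le c_A\|t-t'\|_2^{2\gamma_2}.\tag{AHC}\label{eq:ahc}
\end{align}
We use only a consequence of either one: for some $0<\gamma\le1$ and $A\ge2$,
\begin{equation}
\|f(\cdot+y)-f\|_2\le A\|y\|_\infty^\gamma\qquad\text{for all }y\in\mathbb R^d.\tag{H}\label{eq:H}
\end{equation}
This is automatic for $\|y\|_\infty>1$.
For $L\ge2$, taking $t=y$ and $t'=0$ in \eqref{eq:ahc} gives \eqref{eq:H} with $\gamma=\gamma_2$ and $A^2=\max\{4,dc_A\}$.

Under \eqref{eq:tvc}, put $b=\max_{f\in\mathcal F}\|f\|_\infty$.
Counting the jump across $\partial\Omega$, the total variation of $f$ on $\mathbb R^d$ is at most $\gamma_1+d2^db$.
Therefore
\[
\|f(\cdot+y)-f\|_2^2\le2b\,\|f(\cdot+y)-f\|_1\le2b(\gamma_1+d2^db)\|y\|_2,
\]
and \eqref{eq:H} holds with $\gamma=1/2$ and $A$ depending on $d,\gamma_1,b$.
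When $d=1$ we have $b\le1+\gamma_1$, so $A$ depends on $\gamma_1$ alone.

\section{A moment bound for standardized suprema}
\label{sec:sup}

In this section $Z$ is standard subGaussian and its covering numbers satisfy
\begin{equation}
\label{eq:cover}
\mathcal N(\mathcal I,d_Z,\epsilon)\le\Gamma\epsilon^{-\rho},\qquad0<\epsilon\le1,
\end{equation}
for some $\rho>0$.
We fix $p=\rho+1$, and write $C$ for constants that depend only on $\rho$ and $u_0$.

\begin{lemma}[Kolmogorov, Pisier]
\label{lem:kol}
Let $G$ be a random field on $\mathcal I$ with $\E|G(\iota)|^p\le B$ and $\E|G(\iota)-G(\iota')|^p\le B\,d_Z(\iota,\iota')^p$ for all $\iota,\iota'$.
Then $\E\sup|G|^p\le C\Gamma B$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $T_k$ be a $2^{-k}$-net with at most $\Gamma2^{\rho k}$ points, and let $\Delta_0=\max_{T_0}|G|$.
For $k\ge1$ pair each point of $T_k$ with a nearest point of $T_{k-1}$, and let $\Delta_k$ be the largest absolute increment of $G$ over these pairs.
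Bounding a maximum of $p$th powers by their sum gives
\[
\|\Delta_k\|_p\le(\Gamma2^{\rho k}B)^{1/p}\,2^{1-k}=2^{1-k/p}(\Gamma B)^{1/p},\qquad k\ge0.
\]
We have $|G|\le\sum_k\Delta_k$ on every net.
The same bound holds almost surely at each $\iota$, since $G(\iota)$ is an $L_p$ limit of values at net points.
Now sum the geometric series.
\end{proof}

\begin{theorem}
\label{thm:sup}
For $0\le\theta<1$, with $z_+=\max\{z,0\}$,
\[
\E\sup_{\iota\in\mathcal I}\exp\big(\theta Z(\iota)_+^2/2\big)\le C\,\Gamma\,(1-\theta)^{-(\rho+2)}.
\]
\end{theorem}

\begin{proof}
Let $\varphi(z)=\exp(\theta z_+^2/(2p))$ and $G=\varphi(Z)$.
Fix $\iota,\iota'$ and put (with $0/0=0$)
\[
R=\max\Big\{1,\ Z(\iota),\ Z(\iota'),\ \frac{|Z(\iota)-Z(\iota')|}{d_Z(\iota,\iota')}\Big\}.
\]
Since $0\le\varphi'(z)\le R\varphi(R)$ for $z\le R$, the mean value theorem gives
\[
|G(\iota)-G(\iota')|\le d_Z(\iota,\iota')\,R^2\varphi(R),\qquad\text{and also}\qquad G(\iota)\le R^2\varphi(R).
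\]
By \eqref{eq:sg}, $\PP\{R^2/2>y\}\le Ce^{-y}$ for all $y\ge0$.
Hence
\[
\E\big[R^2\varphi(R)\big]^p=\E\,R^{2p}e^{\theta R^2/2}
\le C\int_0^\infty(py^{p-1}+y^p)\,e^{-(1-\theta)y}\,{\rm d}y\le C(1-\theta)^{-(p+1)}.
\]
Apply Lemma \ref{lem:kol} with $B$ equal to the right side.
\end{proof}

We pass to standardized suprema through the elementary inequality
\begin{equation}
\label{eq:amgm}
v(z-v)\le\tfrac12z_+^2-\tfrac12v^2,\qquad v\ge0,\ z\in\mathbb R.
\end{equation}
As a first use we recover \cite[Theorem 2]{sharpnack}, with $c_0=1$ and $a_0=\rho+3$ in the notation of that paper.

\begin{corollary}
There is $\Gamma_0$, depending on $\rho$ and $u_0$, such that for $\Gamma\ge\Gamma_0$ and $u\ge0$,
\[
\PP\Big\{\sqrt{\log\Gamma}\,\big(\sup Z-\sqrt{2\log\Gamma}\big)-(\rho+3)\log\log\Gamma>u\Big\}\le e^{-u}.
\]
\end{corollary}

\begin{proof}
Take $v=\sqrt{2\log\Gamma}$ and $\theta=1-1/\log\Gamma$, so that $e^{-\theta v^2/2}=e/\Gamma$.
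By \eqref{eq:amgm} and Theorem \ref{thm:sup}, $\E e^{\theta v(\sup Z-v)}\le C(\log\Gamma)^{\rho+2}$.
For large $\Gamma$ this is at most $(\log\Gamma)^{\rho+3}$, and $\theta v\ge\sqrt{\log\Gamma}$.
Markov's inequality finishes the proof.
\end{proof}

\section{Type 1 error guarantees for the pattern adapted scan}
\label{sec:main}

From now on $\rho=2d/\gamma$, $a=d+\rho+3$, $\Lambda=\log\log L$, and $C$ depends only on $d,\gamma,u_0$.
For $\ell\in\{0,\dots,\lfloor\log_2L\rfloor\}^d$ define
\[
\mathcal D_\ell=\{(t,h)\in\mathcal D:2^{\ell_j}\le h_j<2^{\ell_j+1}\text{ for all }j\},\qquad N_\ell=\prod_j\frac L{2^{\ell_j}}.
\]
Lemma \ref{lem:net} below, which is deterministic, shows that $(\mathcal D_\ell,\nu_f)$ satisfies \eqref{eq:cover} with $\Gamma=CA^\rho N_\ell$.
The scale correction cancels the factor $N_\ell$.

\begin{lemma}
\label{lem:scan}
Let $f$ satisfy \eqref{eq:H}.
There is $L_0\ge e^e$, depending on $d,\gamma,A,u_0$, such that under $H_0$, for $L>L_0$, the statistic $s=s(X^i;f)$ satisfies
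\[
s\ge0\ \text{ almost surely},\qquad\E e^{s/2}\le e^{a\Lambda}.
\]
\end{lemma}

\begin{proof}
As $h\to(L,\dots,L)$ we have $v_h(Z(0,h)-v_h)\to0$ in probability, so $s\ge0$.
Take $\theta=1-1/\log L\ge1/2$.
On $\mathcal D_\ell$, since $h_\bullet\ge1$,
\[
e^{-\theta v_h^2/2}=(h_\bullet/L^d)^\theta\le e^dh_\bullet/L^d\le(2e)^d/N_\ell .
\]
By \eqref{eq:amgm}, therefore,
\[
e^{s/2}\le e^{\theta s}\le(2e)^d\sum_\ell\frac1{N_\ell}\sup_{\mathcal D_\ell}\exp(\theta Z_+^2/2).
\]
There are at most $(3\log L)^d$ terms.
By Theorem \ref{thm:sup}, each has expectation at most $CA^\rho(\log L)^{\rho+2}$.
The total is at most $(\log L)^a$ once $\log L\ge CA^\rho$.
\end{proof}

For $0<\delta<1$ put $x=\log(|\mathcal F|/\delta)$.
The threshold function of \cite{sharpnack} is $\sqrt{Kx}$ when $Kx\le n$ and $Kx/\sqrt n$ otherwise, that is,
\[
F_n(\delta)=\max\big\{\sqrt{Kx},\ Kx/\sqrt n\big\}.
\]
The inequality printed in \cite[Theorem 5]{sharpnack} is
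\begin{equation}
\label{eq:printed}
\PP\{S_n>F_n(\delta)\log\log L\}\le\delta .
\end{equation}
It cannot hold for all $n$.
Under Gaussian white noise, choose $h$ with $v_h=1$.
Then $s(X^i;f)\ge(\zeta_i-1)_+$ for independent standard normal $\zeta_i$, so $S_n$ grows at least like $\sqrt n$ by the law of large numbers.
Since $F_n(\delta)$ stays bounded, the probability in \eqref{eq:printed} tends to one, whatever $K$ and $L>e$ are.
The cause is that Bernstein's inequality is applied in \cite{sharpnack} to summands that have not been centered.
Part (b) below restores the centering, and part (c) is the printed inequality itself.

\begin{theorem}
\label{thm:main}
Let $\mathcal F$ be finite and satisfy \eqref{eq:tvc} or \eqref{eq:ahc}, or more generally \eqref{eq:H}.
Let $L>L_0$, with $L_0$ as in Lemma \ref{lem:scan}.
Under $H_0$ the following hold for every $n\ge1$ and $0<\delta<1$.
\begin{enumerate}
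\item[(a)] $\displaystyle\PP\Big\{S_n>2a\sqrt n\,\log\log L+\frac2{\sqrt n}\log\frac{|\mathcal F|}\delta\Big\}\le\delta$.
\item[(b)] We have $0\le\E s(X^i;f)\le2a\log\log L$ and, for $K\ge64a^2$,
\[
\PP\Big\{\max_{f\in\mathcal F}\frac1{\sqrt n}\sum_{i=1}^n\big(s(X^i;f)-\E s(X^i;f)\big)>F_n(\delta)\log\log L\Big\}\le\delta .
\]
\item[(c)] If $n\le\kappa\log(|\mathcal F|/\delta)$ for some $\kappa>0$, then \eqref{eq:printed} holds for $K\ge2a\kappa+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By a union bound, it suffices to treat one $f$ with error probability $e^{-x}=\delta/|\mathcal F|$.
Write $s_i=s(X^i;f)$, and note that $\Lambda\ge1$.

(a) By independence and Lemma \ref{lem:scan}, $\E\exp(\sum_is_i/2)\le e^{na\Lambda}$.
Markov's inequality gives $\PP\{\sum_is_i>2na\Lambda+2x\}\le e^{-x}$.

(b) Let $Y_i=s_i/(2a\Lambda)\ge0$.
Jensen's inequality gives $\E e^{Y_i}\le e$ and $\E Y_i\le1$.
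For $0<\lambda\le1$ the power series shows $e^{\lambda Y_i}\le1+\lambda Y_i+\lambda^2e^{Y_i}$, so $\E e^{\lambda(Y_i-\E Y_i)}\le e^{3\lambda^2}$.
By Markov's inequality,
\[
\PP\Big\{\sum_i(Y_i-\E Y_i)>3n\lambda+x/\lambda\Big\}\le e^{-x}.
\]
For $\lambda=\min\{1,\sqrt{x/n}\}$ the threshold is at most $4\max\{\sqrt{nx},x\}$.
Multiplied by $2a\Lambda/\sqrt n$, this is at most $F_n(\delta)\Lambda$.

(c) The threshold in (a) is at most $(2a\kappa+2)x\Lambda/\sqrt n\le F_n(\delta)\Lambda$.
\end{proof}

The constant $K$ depends only on $d$ and $\gamma$ (and on $\kappa$ in (c)), and $L_0$ does not depend on $n$, $\delta$ or $|\mathcal F|$.
In (a), the cost of the dictionary carries no factor $\log\log L$.
Proposition \ref{prop:sharp} in the appendix shows that the term $\sqrt n\log\log L$ in (a) and the range of $n$ in (c) are sharp up to constants.

\section{$\epsilon$-net bound and type 2 error}
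\label{sec:net}

It remains to prove the covering bound.
Condition \eqref{eq:H} concerns translations only, and we extend it to dilations by comparing $f$ with its local averages.
This comparison is standard for Sobolev functions (see \cite{hajlasz}).
It replaces the two distance bounds in \cite[Lemma 6]{sharpnack}, one of which is quoted there from \cite{pwm}.

\begin{lemma}
\label{lem:net}
If $f$ satisfies \eqref{eq:H}, then $\mathcal N(\mathcal D_\ell,\nu_f,\epsilon)\le CA^\rho N_\ell\,\epsilon^{-\rho}$ for $0<\epsilon\le1$.
\end{lemma}

\begin{proof}
Let $0<\eta\le1/2$, and suppose that $|t_j-t_j'|\le\eta h_j'$ and $|h_j-h_j'|\le\eta h_j'$ for all $j$.
Put $r=h/h'$ and $Tz=rz+(t'-t)/h'$.
A change of variables, together with $\|f\circ T\|_2=r_\bullet^{-1/2}$, gives
\[
\nu_f((t,h),(t',h'))=\|f-r_\bullet^{1/2}f\circ T\|_2\le\|f-f\circ T\|_2+C\eta .
\]
Let $m(z)^2$ be the average of $|f(z+y)-f(z)|^2$ over $\|y\|_\infty\le5\eta$.
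By Fubini's theorem and \eqref{eq:H}, $\|m\|_2\le A(5\eta)^\gamma$.

If $f(z)$ or $f(Tz)$ is nonzero, then $\|z\|_\infty\le3$, so $\|Tz-z\|_\infty\le4\eta$.
The cube of radius $\eta$ about $z$ then lies in the cubes of radius $5\eta$ about both $z$ and $Tz$.
Averaging $|f(z)-f(Tz)|^2\le2|f(z)-f(w)|^2+2|f(w)-f(Tz)|^2$ over $w$ in the small cube yields
\[
|f(z)-f(Tz)|^2\le2\cdot5^d\big(m(z)^2+m(Tz)^2\big).
\]
This holds trivially for all other $z$.
Integrating, and using $\|m\circ T\|_2^2\le2^d\|m\|_2^2$, we obtain $\nu_f((t,h),(t',h'))\le C_1A\eta^\gamma$ with $C_1\ge1$ depending only on $d$.

Now take $\eta=(\epsilon/(C_1A))^{1/\gamma}\le1/2$, and cut $\mathcal D_\ell$ by a grid of mesh $\eta2^{\ell_j}$ in the coordinates $t_j$ and $h_j$.
Each piece has $\nu_f$-diameter at most $\epsilon$.
The number of pieces is at most
\[
\prod_j\frac{3L}{\eta2^{\ell_j}}\cdot\frac2\eta=6^d(C_1A)^\rho N_\ell\,\epsilon^{-\rho}.\qedhere
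\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.
Parts (a) and (c) also apply to the $\epsilon$-net statistic of \cite{sharpnack}, because it is at most $S_n$.

The corrected threshold still gives the power condition of \cite[Corollary 9]{sharpnack}.
Under the alternative $H_1$, ${\rm d}X^i(\tau)=\mu f_{h^i}(t^i-\tau)\,{\rm d}\tau+{\rm d}W^i(\tau)$ for some $f\in\mathcal F$ and $(t^i,h^i)\in\mathcal D$.
Put $M_n=\sum_iv_{h^i}$ and $V_n=\sum_iv_{h^i}^2$.

\begin{corollary}
Suppose that the $W^i$ are standard Wiener processes, $L>L_0$, $\log(|\mathcal F|/\delta)=O(n)$, and $h^i_j\le L^c$ for a fixed $c<1$.
If $\mu-V_n/M_n\to\infty$, then the level $\delta$ test of Theorem \ref{thm:main}(a) has power tending to one.
\end{corollary}

\begin{proof}
Evaluating each scan at $(t^i,h^i)$ gives $\sqrt nS_n\ge\mu M_n-V_n+\sqrt{V_n}\,\zeta$ with $\zeta$ standard normal.
Since $\sqrt{V_n}\le M_n$, we get $\sqrt nS_n/M_n\ge\mu-V_n/M_n-|\zeta|$.
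On the same scale the threshold is $(2an\Lambda+2x)/M_n$.
This is bounded, because $M_n\ge n\sqrt{2d(1-c)\log L}$.
\end{proof}

\section{Conclusions}

The type 1 error of the pattern adapted scan is controlled by the single estimate $\E e^{s/2}\le(\log L)^a$.
That estimate follows from Kolmogorov's inequality, the mean value theorem and a count of grid cells.
Once the positive mean of the scan is accounted for, the statistical conclusion of \cite{sharpnack} stands: the dictionary may grow exponentially with $n$ without changing the condition for asymptotic power.

\appendix

\section{Sharpness of the corrections}

The examples below are not used in the proof of Theorem \ref{thm:main}.
They show that its departures from the printed statement cannot be avoided.

\begin{proposition}
\label{prop:sharp}
Let the noise be Gaussian white noise, and assume $H_0$.
\begin{enumerate}
\item[1.] For $d=1$ there is a pattern $f$, satisfying both \eqref{eq:tvc} and \eqref{eq:ahc}, such that for $\mathcal F=\{f\}$,
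\[
\inf_{n\ge1}\PP\big\{S_n\ge\tfrac15\sqrt n\log\log L\big\}\to1\qquad\text{as }L\to\infty.
\]
Hence, for large $L$, \eqref{eq:printed} fails whenever $\delta\le1/2$ and $n>25K\log(1/\delta)$.
\item[2.] For $d\ge2$ and any fixed $L\ge2$, there are patterns satisfying \eqref{eq:tvc} with a common $\gamma_1$ along which $s(X^1;f)\to\infty$ in probability.
Hence, even for $n=|\mathcal F|=1$, the constants $K$ and $L_0$ in \eqref{eq:printed} cannot both depend on $d$ and $\gamma_1$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By \cite{daub} there is a compactly supported $\psi\in C^1(\mathbb R)$ such that the functions $2^{k/2}\psi(2^k\cdot-m)$, $k,m\in\mathbb Z$, are orthonormal.
Let $J$ be a power of two such that $\psi$ is supported in $[-J,J]$, and set $f(z)=\sqrt J\psi(-Jz)$.
For $h$ a power of two and $t\in h\mathbb Z$, the functions $f_h(t-\cdot)$ are distinct members of this system.
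The corresponding $Z(t,h)$ are therefore independent standard normal variables.

Take $L$ large and consider the powers of two $h\in[1,\sqrt L]$.
There are at least $\frac12\log_2L$ of them.
Each has $\log L\le v_h^2\le2\log L$ and admits at least $L/h=e^{v_h^2/2}$ such locations in $\mathcal D$.
The normal tail is at least $e^{-y^2/2}/(2y\sqrt{2\pi})$ at $y\ge1$.
Taking $y=v_h+\Lambda/(4v_h)$ gives, for an absolute constant $c>0$,
\[
\PP\{v_h(Z(t,h)-v_h)>\Lambda/4\}\ge c\,e^{-v_h^2/2}(\log L)^{-3/4}.
\]
These events are independent, and their probabilities sum to at least $\frac c2(\log L)^{1/4}$.
Thus $q=\PP\{s(X^i;f)\le\Lambda/4\}\to0$.
By Markov's inequality, with probability at least $1-5q$, at least $4n/5$ of the scans exceed $\Lambda/4$.
The others are nonnegative, so on this event $S_n\ge\sqrt n\Lambda/5$.
Finally, $F_n(\delta)<\sqrt n/5$ when $n>25K\log(1/\delta)$.

2. Let $g\in C^1(\mathbb R^d)$ be supported in $\Omega$ with $\|g\|_2=1$, and set $f=r^{-d/2}g(\cdot/r)$ for $0<r\le1$.
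Then $\|f\|_2=1$ and $\int\|\nabla f\|_2=r^{d/2-1}\int\|\nabla g\|_2\le\int\|\nabla g\|_2$.
At $h=(1,\dots,1)$ the scan includes at least $1/(2r)$ translates of $f$ with nonoverlapping supports.
These give independent standard normal variables, whose maximum tends to infinity in probability as $r\to0$.
\end{proof}

\end{document}
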